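# A short proof of solvability for a multi-species Cahn–Hilliard–Keller–Segel tumor growth model, with an application to optimal control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Gilardi, Signori and Sprekels proved that a controlled two-dimensional Cahn–Hilliard–Keller–Segel system has a unique strong solution, with bounds and a separation property that are uniform in the control. We give a short and complete proof of this theorem under slightly weaker assumptions. A local solution is obtained by contraction and is continued by estimating the chemotaxis subsystem first and the Cahn–Hilliard subsystem afterwards. The argument uses no free energy inequality, no approximating problem and no compactness method. The Lipschitz estimate behind the contraction also gives uniqueness and continuous dependence, and it leads quickly to the existence of optimal controls and to the first-order optimality condition.

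**AMS (MOS) Subject Classification:** 35K55, 35K52, 49J20, 49K20.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded open set with smooth boundary, let $T>0$, and put $Q:=\Omega\times(0,T)$. We consider in $Q$ the equations

$$\partial_t\varphi-\Delta\mu+\chi_\varphi\Delta n=S(\varphi):=-m\varphi+h(\varphi),\tag{1.1}$$

$$-\Delta\varphi+F'(\varphi)=\mu,\tag{1.2}$$

$$\partial_ta-\Delta a+\chi_a\operatorname{div}(a\nabla\sigma)=a-a^2+u,\tag{1.3}$$

$$\partial_tn-\Delta n=(\chi_\varphi+c_\varphi)\varphi+c_nn+c_\sigma\sigma+c_0,\tag{1.4}$$

$$\partial_t\sigma-\Delta\sigma=1-\sigma+a(\chi_a-\sigma),\tag{1.5}$$

with the boundary and initial conditions

$$\partial_{\mathbf n}\varphi=\partial_{\mathbf n}\mu=\partial_{\mathbf n}a=\partial_{\mathbf n}n=\partial_{\mathbf n}\sigma=0\quad\text{on }\partial\Omega\times(0,T),\tag{1.6}$$

$$(\varphi,a,n,\sigma)(0)=(\varphi_0,a_0,n_0,\sigma_0).\tag{1.7}$$

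Here $\varphi$ is the tumor fraction, $\mu$ its chemical potential, $a$ the newly formed vasculature, $n$ a nutrient and $\sigma$ an angiogenic factor. The potential $F$ may be a quartic double well or the logarithmic potential
$$r\ln r+(1-r)\ln(1-r)+c_2\,r(1-r),\qquad 0<r<1.$$
The source $u$ is a control. The associated control problem is to minimize
$$\mathcal J(\varphi,u):=\frac{b_1}2\int_Q|\varphi-\varphi_Q|^2+\frac{b_2}2\int_\Omega|\varphi(T)-\varphi_\Omega|^2+\frac{b_3}2\int_Q|u|^2$$
subject to (1.1)–(1.7), over the set
$$\mathcal U_{\rm ad}:=\{u\in L^\infty(Q):0\le u\le u_{\max}\text{ a.e. in }Q\}.$$

The model goes back to [1]. Agosti and Signori [2] analyzed a version with more general couplings and without control, by means of regularizations and a Faedo–Galerkin scheme. For related Cahn–Hilliard–Keller–Segel systems, see [7, 14].

The theorem that we reprove is due to Colli, Gilardi, Signori and Sprekels [4]; our comparisons refer to the arXiv version. Their existence proof consists of formal estimates, with the approximation and the sign of $a$ referred to [2]. It starts from a free energy inequality for the whole system, obtained by adding eight tested equations. Separation requires a further time-differentiated estimate, carried out along the lines of [3], which bounds $\mu$ in $L^\infty(Q)$. Uniqueness requires another series of estimates.

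Our proof rests on three observations.

1. After eliminating $\mu$, the system is a semilinear equation whose nonlinearity satisfies one Lipschitz estimate, namely (3.2). This gives local existence, uniqueness and continuous dependence. It also lets us perform every estimate on an actual solution.
2. Equations (1.3) and (1.5) involve only $a$ and $\sigma$. Integrating (1.3) bounds $a$ in $L^2(Q)$, and the other bounds for this pair follow from that one. The entropy $a\ln a$ never appears.
3. An estimate of $\mu$ in $L^\infty(0,T;H^1(\Omega))$ closes as soon as $\varphi$ and $n$ are bounded in $L^\infty(0,T;L^2(\Omega))$. So the Cahn–Hilliard energy is not needed either.

Several ingredients are borrowed. The contraction is the usual one from maximal regularity theory [13]. Li [8] treated the Cahn–Hilliard equation with logarithmic potential by local existence and continuation, without regularization. The use of logistic damping in two dimensions is classical [12]. That an $H^1$ bound on $\mu$ already implies separation is known from He and Wu [6, Lemma 3.2] (see also [5]); we include a proof with a single test function. Our bound on the mean of $\mu$ is a variant of an argument in [10]. The bound $0\le\sigma\le1$, the formula for the mean of $\varphi$, the bootstrap between $a$ and $\sigma$, and the test with the time derivative of the chemical potential all have counterparts in [4]. We do not use any result of these works without proof.

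Section 2 contains the assumptions and the results on the state system, and Section 3 the local theory. Sections 4 and 5 complete the proof of well-posedness. The last two sections treat the control problem.

## 2. Statement of the problem and results

We set
$$H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W:=\{v\in H^2(\Omega):\partial_{\mathbf n}v=0\}.$$
The norms of $H$ and $L^p(\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_p$, the pairing of $V^*$ with $V$ is $\langle\cdot,\cdot\rangle$, and $\overline v$ is the mean of $v$ over $\Omega$.

Let $A$ be the operator $-\Delta$ with Neumann conditions. Let $V_j$ be the domain of $(I+A)^{j/2}$ for integers $j\ge0$, and put $V_{-1}:=V^*$. By elliptic regularity, the norm of $V_j$ is equivalent to the $H^j$ norm for $j\ge0$, and
$$V_0=H,\quad V_1=V,\quad V_2=W,\quad V_3=W\cap H^3(\Omega),\quad V_4=\{v\in W:\Delta v\in W\}.$$

We make the following assumptions.

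- **(A1)** Either $D=\mathbb R$ or $D=(0,1)$. Moreover, $F=F_1+F_2$ with $F_1,F_2\in C^4(D)$, where $F_1$ is convex and $F_2'$ is Lipschitz continuous with constant $L$. In particular, $F''\ge-L$.
- **(A2)** If $D=(0,1)$, then $F'(0^+)=-\infty$, $F'(1^-)=+\infty$, and $F_1''\le e^{C_F(|F_1'|+1)}$ for some $C_F>0$.
- **(A3)** $m>0$, $\chi_a\in(0,1)$, and $\chi_\varphi,c_\varphi,c_n,c_\sigma,c_0\in\mathbb R$. Moreover, $h\in W^{2,\infty}(\mathbb R)$, and $h/m$ takes its values in a compact subset of $D$.
- **(A4)** $\varphi_0\in V_3$ with $\varphi_0(\overline\Omega)\subset D$; $a_0\in V$ with $a_0>0$ a.e.; $n_0,\sigma_0\in W$ with $0\le\sigma_0\le1$; and $u_{\max}\in L^\infty(Q)$ is nonnegative.

**Remark 2.1.** The assumptions of [4] imply (A1)–(A4). Indeed, it is required there that $D$ contain an interval including $[r_0-R,r_0+R]$, where $r_0$ is a zero of $F_1'$ and $R=\sup|h/m-r_0|$. This gives the last condition in (A3). We do not need the following hypotheses of [4]: $\chi_\varphi\in(0,1)$; superquadratic growth of $F$ when $D=\mathbb R$; and $\varphi_0\in H^4(\Omega)$, $-\Delta\varphi_0+F'(\varphi_0)\in W$ when $D=(0,1)$.

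The state space of [4] is $\mathcal Y:=\mathcal Y_1\times\mathcal Y_2\times\mathcal Y_3\times\mathcal Y_4\times\mathcal Y_4$, where
$$\begin{aligned}
\mathcal Y_1&:=H^1(0,T;V)\cap L^\infty(0,T;V_3)\cap C^0(\overline Q),\\
\mathcal Y_2&:=L^\infty(0,T;V)\cap L^2(0,T;V_3),\\
\mathcal Y_3&:=H^1(0,T;H)\cap L^\infty(0,T;V)\cap L^2(0,T;W),\\
\mathcal Y_4&:=H^1(0,T;V)\cap L^\infty(0,T;W)\cap L^2(0,T;V_3)\\
&\qquad\cap W^{1,4}(0,T;L^4(\Omega))\cap L^4(0,T;W^{2,4}(\Omega)).
\end{aligned}$$
With this regularity, the variational formulation used in [4] is equivalent to (1.1)–(1.7) holding almost everywhere. The main result is the following.

**Theorem 2.2.** *Assume (A1)–(A4) and let $u\in\mathcal U_{\rm ad}$. Then (1.1)–(1.7) has exactly one solution $(\varphi,\mu,a,n,\sigma)\in\mathcal Y$ with $\varphi\in D$ a.e. in $Q$. It satisfies $a>0$ and $0\le\sigma\le1$ a.e. in $Q$, and*
$$\|(\varphi,\mu,a,n,\sigma)\|_{\mathcal Y}\le K_1,\qquad r_-\le\varphi\le r_+\ \text{ in }\overline Q.\tag{2.1}$$
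*The constants $K_1>0$ and $r_\pm\in D$ are determined by $\Omega$, $T$ and the data in (A1)–(A4). In particular, they do not depend on $u$.*

We also obtain the continuous dependence estimate of [4], in stronger norms.

**Theorem 2.3.** *Assume (A1)–(A4). There is a constant $K_2$, with the same dependence as $K_1$, such that the solutions corresponding to any $u_1,u_2\in\mathcal U_{\rm ad}$ satisfy*
$$\begin{aligned}
&\|\varphi_1-\varphi_2\|_{H^1(0,T;H)\cap L^\infty(0,T;W)\cap L^2(0,T;V_4)}+\|\mu_1-\mu_2\|_{L^2(0,T;W)}+\|a_1-a_2\|_{\mathcal Y_3}\\
&\quad+\|(n_1-n_2,\sigma_1-\sigma_2)\|_{H^1(0,T;V)\cap L^\infty(0,T;W)\cap L^2(0,T;V_3)}\le K_2\|u_1-u_2\|_{L^2(Q)}.
\end{aligned}$$

We now list the tools used in the proofs. Besides the Poincaré–Wirtinger inequality, we need the two-dimensional embeddings $V\hookrightarrow L^p(\Omega)$ for $p<\infty$ and $H^2(\Omega)\hookrightarrow W^{1,3}(\Omega)\hookrightarrow C^0(\overline\Omega)$. They imply
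$$\|vw\|_{H^j(\Omega)}\le C_\Omega\|v\|_{H^2(\Omega)}\|w\|_{H^j(\Omega)},\qquad j=1,2.\tag{2.2}$$
With $Q_\tau:=\Omega\times(0,\tau)$, Ladyzhenskaya's inequality reads
$$\|v\|_4^2\le C_\Omega\|v\|\,\|v\|_V,\quad\text{so that}\quad L^\infty(0,\tau;H)\cap L^2(0,\tau;V)\hookrightarrow L^4(Q_\tau)\tag{2.3}$$
uniformly in $\tau$. The Trudinger–Moser inequality (see [11]) states that
$$\int_\Omega e^{|v|}\le C_\Omega\,e^{C_\Omega\|v\|_V^2}\qquad\text{for all }v\in V.\tag{2.4}$$

Finally, we use the Hilbert space theory of linear parabolic equations [9], which here follows from expansion in the eigenfunctions of $A$. For $k\in\{1,2\}$, $j\ge k-1$ and $0<\tau\le T$, let
$$E^{j,k}_\tau:=H^1(0,\tau;V_{j-k})\cap C^0([0,\tau];V_j)\cap L^2(0,\tau;V_{j+k}),$$
with the sum of the three norms. Membership in the middle space follows from membership in the other two. For $f\in L^2(0,\tau;V_{j-k})$ and $v_0\in V_j$, the problem $\partial_tv+A^kv=f$, $v(0)=v_0$ has a unique solution in $E^{j,k}_\tau$, and
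$$\|v\|_{E^{j,k}_\tau}\le M\big(\|v_0\|_{V_j}+\|f\|_{L^2(0,\tau;V_{j-k})}\big),\tag{2.5}$$
with $M$ independent of $\tau$.

The letter $c$ stands for constants determined by $\Omega$, $T$ and the data in (A1)–(A4). They never depend on $u$ or $\tau$. Since our assumptions pass to each of the finitely many components of $\Omega$, we may assume that $\Omega$ is connected when proving Theorems 2.2 and 2.3.

## 3. An auxiliary result

We eliminate $\mu$ and put $y:=(\varphi,a,n,\sigma)$ and $\mathbf A:=\operatorname{diag}(A^2,A,A,A)$. The system becomes
$$\partial_ty+\mathbf Ay=N(y)+(0,u,0,0),\qquad
N(y):=\begin{pmatrix}\Delta F'(\varphi)-\chi_\varphi\Delta n+S(\varphi)\\ -\chi_a\operatorname{div}(a\nabla\sigma)+a-a^2\\ (\chi_\varphi+c_\varphi)\varphi+c_nn+c_\sigma\sigma+c_0\\ 1-\sigma+a(\chi_a-\sigma)\end{pmatrix}.\tag{3.1}$$
We work in the following product spaces, each with the sum norm:
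$$\mathbf H:=H\times H\times V\times V,\qquad\mathbf V:=W\times V\times W\times W,\qquad\mathbf W:=V_4\times W\times V_3\times V_3.$$
We also set
$$\mathbf E_\tau:=H^1(0,\tau;\mathbf H)\cap C^0([0,\tau];\mathbf V)\cap L^2(0,\tau;\mathbf W)=E^{2,2}_\tau\times E^{1,1}_\tau\times E^{2,1}_\tau\times E^{2,1}_\tau.$$
Estimate (2.5) holds for $\partial_t+\mathbf A$ in these spaces, with a constant that we still call $M$.

A set $\mathcal K\subset\mathbf V$ is called *separated* if it is bounded and the first components of its elements take their values in one compact interval contained in $D$. A *strong solution on $[0,\tau]$* is a function $y\in\mathbf E_\tau$ that satisfies (3.1) and whose range is separated. Defining $\mu$ by (1.2) then gives $\mu\in L^2(0,\tau;W)$ and a solution of (1.1)–(1.6) on $(0,\tau)$.

**Lemma 3.1.**

*(i) For every separated set $\mathcal K$ there is $C_{\mathcal K}>0$ such that, for all $y,\tilde y\in\mathcal K\cap\mathbf W$,*
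$$\|N(y)-N(\tilde y)\|_{\mathbf H}\le C_{\mathcal K}\big(1+\|y\|_{\mathbf W}+\|\tilde y\|_{\mathbf W}\big)\|y-\tilde y\|_{\mathbf V}.\tag{3.2}$$

*(ii) Let $u\in L^2(Q)$, and let the first component of $y_0\in\mathbf V$ map $\overline\Omega$ into $D$. Then a strong solution with $y(0)=y_0$ exists on $[0,\tau]$ for some $\tau>0$.*

*(iii) Let $y,\tilde y$ be strong solutions on $[0,\tau]$ with controls $u,\tilde u$, with the same initial value, and with ranges in a separated set $\mathcal K$. Then*
$$\|y-\tilde y\|_{\mathbf E_\tau}\le C\|u-\tilde u\|_{L^2(Q_\tau)},$$
*where $C$ depends only on $M$, $T$, $C_{\mathcal K}$ and a bound for $y,\tilde y$ in $L^2(0,\tau;\mathbf W)$.*

*Proof.* (i) Let $v,\tilde v$ lie in a ball of $W$ and take their values in a fixed compact interval contained in $D$. By the chain rule, the second derivatives of $F'(v)$ and $F''(v)$ are bounded pointwise by $C(|\nabla^2v|+|\nabla v|^2)$. If $v\in V_3$, the third derivatives of $F'(v)$ are bounded by $C(|\nabla^3v|+|\nabla v||\nabla^2v|+|\nabla v|^3)$. Also, $\partial_{\mathbf n}F'(v)=0$. Hence the Sobolev embeddings give
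$$\|F'(v)\|_W+\|F''(v)\|_{H^2(\Omega)}\le C,\qquad\|F'(v)\|_{V_3}\le C(1+\|v\|_{V_3}).\tag{3.3}$$
Since $F'(v)-F'(\tilde v)=(v-\tilde v)\int_0^1F''(\tilde v+s(v-\tilde v))\,ds$, it follows from (2.2) that
$$\|F'(v)-F'(\tilde v)\|_W\le C\|v-\tilde v\|_W.\tag{3.4}$$
This handles the term $\Delta F'(\varphi)$. For the chemotaxis term, (2.2) gives
$$\|a\nabla\sigma-\tilde a\nabla\tilde\sigma\|_V\le C\|\sigma\|_{V_3}\|a-\tilde a\|_V+C\|\tilde a\|_W\|\sigma-\tilde\sigma\|_W.$$
The terms $a^2$ and $a\sigma$ come from bounded bilinear maps $V\times V\to H$ and $V\times W\to V$. The function $S$ is Lipschitz continuous, and the remaining terms are affine and continuous from $\mathbf V$ to $\mathbf H$. This proves (3.2). Fixing $\tilde y$ in (3.2) shows that $N$ maps $\mathcal K$-valued elements of $\mathbf E_\tau$ into $L^2(0,\tau;\mathbf H)$.

(ii) Since $W\hookrightarrow C^0(\overline\Omega)$, the closed ball $\mathcal K\subset\mathbf V$ with center $y_0$ and some radius $2\rho_0>0$ is separated. Choose $\rho\in(0,\rho_0]$ with $10MC_{\mathcal K}\rho\le1$. Let $z$ solve $\partial_tz+\mathbf Az=(0,u,0,0)$ with $z(0)=y_0$. For $\tau$ small enough, each of the numbers
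$$\sqrt\tau,\qquad\max_{[0,\tau]}\|z-y_0\|_{\mathbf V},\qquad\|z\|_{L^2(0,\tau;\mathbf W)},\qquad2M\|N(z)\|_{L^2(0,\tau;\mathbf H)}$$
is at most $\rho$.

Let $\mathcal B$ be the closed ball in $\mathbf E_\tau$ with center $z$ and radius $\rho$. Its elements are $\mathcal K$-valued and have norm at most $2\rho$ in $L^2(0,\tau;\mathbf W)$. For $y\in\mathcal B$, let $\Phi(y)$ solve the linear problem with right-hand side $N(y)+(0,u,0,0)$ and initial value $y_0$. By (2.5) and (3.2),
$$\|\Phi(y)-\Phi(\tilde y)\|_{\mathbf E_\tau}\le5MC_{\mathcal K}\rho\,\|y-\tilde y\|_{\mathbf E_\tau}\le\tfrac12\|y-\tilde y\|_{\mathbf E_\tau},\qquad\|\Phi(z)-z\|_{\mathbf E_\tau}\le\tfrac\rho2.$$
So $\Phi$ is a contraction of $\mathcal B$ into itself, and its fixed point is a strong solution.

(iii) By (2.5) and (3.2), for every $t\le\tau$,
$$\|y-\tilde y\|_{\mathbf E_t}^2\le C\|u-\tilde u\|_{L^2(Q_\tau)}^2+C\int_0^t\big(1+\|y(s)\|_{\mathbf W}^2+\|\tilde y(s)\|_{\mathbf W}^2\big)\|y-\tilde y\|_{\mathbf E_s}^2\,ds.$$
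Gronwall's lemma gives the claim. ∎

## 4. Existence and stability

Fix $u\in\mathcal U_{\rm ad}$, and let $y$ be a strong solution on some interval $[0,\tau]\subset[0,T]$ that satisfies (1.7). We derive bounds independent of $\tau$ and $u$. In this section, $L^p(X)$ means $L^p(0,\tau;X)$, and "bounded" means bounded by a constant $c$.

**Positivity and boundedness.** Let $\varepsilon>0$ and test (1.3) by $-v$, where $v:=(\varepsilon-a)^+$. Since $u\ge0$,
$$\frac12\frac d{dt}\|v\|^2+\|\nabla v\|^2\le-\chi_a\int_\Omega a\nabla\sigma\cdot\nabla v-\int_\Omega(1-a)\,a\,v.$$
Both integrands vanish outside $\{a<\varepsilon\}$, and on this set $a^2\le v^2+\varepsilon^2\mathbf 1_{\{0<a<\varepsilon\}}$. Young's inequality therefore gives
$$\frac d{dt}\|v\|^2\le\kappa\,\big(\|v\|^2+\varepsilon^2|\{0<a<\varepsilon\}|\big),\qquad\kappa:=\|\nabla\sigma\|_\infty^2+2\|1-a\|_\infty.$$
Here $\kappa\in L^1(0,\tau)$, because $y\in L^2(\mathbf W)$. By Gronwall's lemma, for every $t\in[0,\tau]$,
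$$|\{a(t)\le0\}|\le\frac{\|v(t)\|^2}{\varepsilon^2}\le e^{\int_0^\tau\kappa}\Big(|\{a_0<\varepsilon\}|+\int_0^\tau\kappa(s)\,|\{0<a(s)<\varepsilon\}|\,ds\Big).$$
The right-hand side tends to zero as $\varepsilon\to0$, by dominated convergence. Thus $a>0$ a.e.

Consequently, the right-hand side $g:=1-\sigma+a(\chi_a-\sigma)$ of (1.5) is negative where $\sigma>1$ and positive where $\sigma<0$. Testing (1.5) by $(\sigma-1)^+$ and by $-\sigma^-$ yields $0\le\sigma\le1$.

**First a priori estimate.** Integrating (1.3) over $\Omega$, we get
$$\frac d{dt}\int_\Omega a+\|a\|^2=\int_\Omega(a+u)\le\frac12\|a\|^2+c.$$
Since $a>0$, this bounds $a$ in $L^2(H)$. As $|g|\le1+a$, (2.5) bounds $\sigma$ in $E^{1,1}_\tau$.

Next, we test (1.3) by $a$ and drop the term $\int_\Omega a^3\ge0$ from the left-hand side. By (2.3),
$$\begin{aligned}\frac12\frac d{dt}\|a\|^2+\|a\|_V^2&\le-\frac{\chi_a}2\int_\Omega a^2\Delta\sigma+3\|a\|^2+c\\ &\le\frac12\|a\|_V^2+c\,(1+\|\Delta\sigma\|^2)\|a\|^2+c.\end{aligned}$$
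Gronwall's lemma bounds $a$ in $L^\infty(H)\cap L^2(V)$. By (2.3), both $a$ and $\nabla\sigma$ are now bounded in $L^4(Q_\tau)$. Hence
$$\nabla g=(\chi_a-\sigma)\nabla a-(1+a)\nabla\sigma$$
is bounded in $L^2(Q_\tau)$, and (2.5) bounds $\sigma$ in $E^{2,1}_\tau$.

Finally, (1.3) and (2.2) give
$$\|\partial_ta+Aa\|\le c+c\,\big(1+\|\sigma\|_{V_3}+\|a\|_V\big)\|a\|_V,$$
and the factor in parentheses is bounded in $L^2(0,\tau)$. Applying (2.5) on $(0,t)$ and Gronwall's lemma, as in Lemma 3.1(iii), we conclude that
$$\|a\|_{E^{1,1}_\tau}+\|\sigma\|_{E^{2,1}_\tau}\le c.\tag{4.1}$$

**Second a priori estimate.** Since $F''\ge-L$ and $\|\nabla\varphi\|^2\le\|\varphi\|\,\|\Delta\varphi\|$, equation (1.2) gives
$$-\int_\Omega\mu\,\Delta\varphi=\|\Delta\varphi\|^2+\int_\Omega F''(\varphi)|\nabla\varphi|^2\ge\|\Delta\varphi\|^2-L\|\varphi\|\,\|\Delta\varphi\|.\tag{4.2}$$
We test (1.1) by $\varphi$ and (1.4) by $n$, and add. By (4.2),
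$$\frac12\frac d{dt}\big(\|\varphi\|^2+\|n\|^2\big)+\|\Delta\varphi\|^2\le c\,(\|\varphi\|+\|n\|)\|\Delta\varphi\|+c\,(1+\|\varphi\|^2+\|n\|^2).$$
Young's inequality and Gronwall's lemma bound $\varphi$ and $n$ in $L^\infty(H)$. Applying (2.5) to (1.4), we obtain
$$\|\varphi\|_{L^\infty(H)}+\|n\|_{E^{1,1}_\tau}\le c.\tag{4.3}$$
In particular, $\|S(\varphi)\|\le c$ at all times.

**Control of the mean values.** Let $J\subset D$ be a compact interval containing $\overline{\varphi_0}$ and the values of $h/m$. Integrating (1.1) over $\Omega$ and solving for $\overline\varphi$, we find
$$\overline\varphi(t)=e^{-mt}\,\overline{\varphi_0}+\int_0^tme^{-m(t-s)}\,\frac{\overline{h(\varphi(s))}}m\,ds.$$
This is an average of points of $J$, so $\overline\varphi(t)\in J$.

Fix $\delta>0$ with $J+[-\delta,\delta]\subset D$, and test (1.2) by $\varphi-r$, where $r:=\overline\varphi\pm\delta$. By $F''\ge-L$ and (4.3),
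$$\int_\Omega(\mu-\overline\mu)\varphi\mp\delta|\Omega|\,\overline\mu=\int_\Omega\mu(\varphi-r)\ge F'(r)\int_\Omega(\varphi-r)-L\|\varphi-r\|^2\ge-c.$$
Using both signs and the Poincaré–Wirtinger inequality, we get $|\overline\mu|\le c(1+\|\nabla\mu\|)$. Since $n$ is bounded in $L^\infty(V)$, the function $w:=\mu-\chi_\varphi n$ satisfies
$$\|w\|_V\le c\,(1+\|\nabla w\|)\quad\text{a.e. in }(0,\tau).\tag{4.4}$$

**Third a priori estimate.** Equation (1.1) reads
$$\partial_t\varphi+Aw=S(\varphi).\tag{4.5}$$
We shall differentiate
$$G:=\frac12\|\nabla w\|^2-\int_\Omega S(\varphi)\,w.$$
To justify this, note that the first component of $N(y)$ belongs to $L^2(V)$, by (3.3). As $\varphi_0\in V_3$, the linear theory gives $\varphi\in E^{3,2}_\tau$, and in particular $\partial_t\varphi\in L^2(V)$. Therefore
$$w=A\varphi+F'(\varphi)-\chi_\varphi n\in H^1(0,\tau;V^*)\cap L^2(V_3),\qquad S(\varphi)\in H^1(0,\tau;H)\cap L^2(V).$$
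By the product rule in Hilbert triples [9], $G$ is absolutely continuous on $[0,\tau]$ and
$$G'=\langle\partial_tw,Aw-S(\varphi)\rangle-\int_\Omega S'(\varphi)\,\partial_t\varphi\,w.$$
Moreover, $G(0)\le c$ by (A4).

We insert $Aw-S(\varphi)=-\partial_t\varphi$ and $\partial_tw=A\partial_t\varphi+F''(\varphi)\partial_t\varphi-\chi_\varphi\partial_tn$. Since $F''\ge-L$ and $S'$ is bounded,
$$\begin{aligned}G'+\|\nabla\partial_t\varphi\|^2&=-\int_\Omega F''(\varphi)|\partial_t\varphi|^2+\int_\Omega\big(\chi_\varphi\partial_tn-S'(\varphi)w\big)\partial_t\varphi\\ &\le c\,\big(\|\partial_t\varphi\|^2+\|\partial_tn\|^2+\|w\|^2\big).\end{aligned}$$
Testing (4.5) by $\partial_t\varphi$ gives $\|\partial_t\varphi\|^2\le2\|\nabla w\|\,\|\nabla\partial_t\varphi\|+c$. With (4.4) and Young's inequality, we arrive at
$$G'+\frac12\|\partial_t\varphi\|_V^2\le c\,\big(1+\|\partial_tn\|^2+\|\nabla w\|^2\big).$$
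By (4.4) we also have $\|\nabla w\|^2\le4G+c$. Gronwall's lemma and (4.3) thus bound $w$ in $L^\infty(V)$ and $\partial_t\varphi$ in $L^2(V)$. Finally, (4.2) implies $\|\Delta\varphi\|\le\|\mu\|+L\|\varphi\|$. Hence
$$\|\mu\|_{L^\infty(V)}+\|\partial_t\varphi\|_{L^2(V)}+\|\varphi\|_{L^\infty(W)}\le c.\tag{4.6}$$

**Separation property.** We claim that
$$r_-\le\varphi\le r_+\quad\text{in }\overline\Omega\times[0,\tau],\tag{4.7}$$
with $r_\pm\in D$ independent of $\tau$ and $u$. If $D=\mathbb R$, this follows from (4.6).

Let $D=(0,1)$. For almost every fixed time, put $\beta:=F_1'(\varphi)$ and $f:=\mu-F_2'(\varphi)$. Then $-\Delta\varphi=f-\beta$, and $\|f\|_V\le c$ by (4.6). With $\lambda:=6C_F$, we test this equation by $\sinh(\lambda\beta)$. This function belongs to $V$, because the first component of a strong solution has compact range in $D$. We get
$$\int_\Omega(f-\beta)\sinh(\lambda\beta)=\lambda\int_\Omega\cosh(\lambda\beta)F_1''(\varphi)|\nabla\varphi|^2\ge0.$$
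By convexity, $\cosh(\lambda f)\ge\cosh(\lambda\beta)+\lambda(f-\beta)\sinh(\lambda\beta)$. Hence (2.4) yields
$$\int_\Omega\cosh(\lambda\beta)\le\int_\Omega\cosh(\lambda f)\le c.$$
This bounds $\|\beta\|_3$ and, by (A2), also $\|F_1''(\varphi)\|_6$. Consequently,
$$\|\nabla\beta\|_3\le\|F_1''(\varphi)\|_6\,\|\nabla\varphi\|_6\le c.$$
The embedding $W^{1,3}(\Omega)\hookrightarrow C^0(\overline\Omega)$ gives $\|F_1'(\varphi)\|_\infty\le c$. Since $|F_1'|$ diverges at $0$ and $1$, and $\varphi$ is continuous, (4.7) follows.

**Consequences.** The remaining bounds are read off from the equations, in this order.

- The right-hand side of (1.4) is bounded in $L^2(V)$. So (2.5) bounds $n$ in $E^{2,1}_\tau$.
- By (4.5) and (4.6), $Aw$ is bounded in $L^2(V)$. So $w$ and $\mu$ are bounded in $L^2(V_3)$.
- By (3.3), (4.6) and (4.7), $F'(\varphi)$ is bounded in $L^\infty(W)$. So $A\varphi=\mu-F'(\varphi)$ is bounded in $L^\infty(V)\cap L^2(W)$, and $\varphi$ is bounded in $L^\infty(V_3)\cap L^2(V_4)$.
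- The spatial derivatives of $n$ and $\sigma$ up to order two are bounded in $L^\infty(H)\cap L^2(V)$, hence in $L^4(Q_\tau)$. By (1.4) and (1.5), $\partial_tn$ and $\partial_t\sigma$ are then bounded in $L^4(Q_\tau)$ too.

Together with (4.1) and (4.6), this bounds $\|y\|_{\mathbf E_\tau}$ and all the norms in (2.1), taken over $(0,\tau)$.

**Conclusion.** Let $T_*$ be the supremum of those $\tau\le T$ for which a strong solution satisfying (1.7) exists on $[0,\tau]$. By Lemma 3.1, $T_*>0$, and these solutions are restrictions of a single function $y$ on $[0,T_*)$. The bounds above give
$$y\in H^1(0,T_*;\mathbf H)\cap L^2(0,T_*;\mathbf W).$$
Hence $y\in\mathbf E_{T_*}$, and (4.7) holds up to $T_*$. If $T_*<T$, then Lemma 3.1(ii), applied at time $T_*$ with initial value $y(T_*)$, extends $y$ beyond $T_*$. This is a contradiction. Thus $T_*=T$, and Theorem 2.2 is proved except for uniqueness. ∎

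## 5. Uniqueness and continuous dependence

**Uniqueness.** Let $(\tilde\varphi,\tilde\mu,\tilde a,\tilde n,\tilde\sigma)\in\mathcal Y$ be any solution with the same data and with $\tilde\varphi\in D$ a.e. We do not assume that it is separated. Choose a compact interval $I\subset D$ whose interior contains $[r_-,r_+]$. Since $\tilde\varphi\in C^0(\overline Q)$ and $\tilde\varphi(0)=\varphi_0$, there is a largest $\tau\in(0,T]$ such that $\tilde\varphi(\overline\Omega\times[0,\tau])\subset I$.

By (3.3), $A\tilde\varphi=\tilde\mu-F'(\tilde\varphi)$ belongs to $L^2(0,\tau;W)$. So $(\tilde\varphi,\tilde a,\tilde n,\tilde\sigma)$ is a strong solution on $[0,\tau]$, and it equals $y$ there by Lemma 3.1(iii). In particular, $\tilde\varphi(\tau)$ takes its values in $[r_-,r_+]$. By uniform continuity and the maximality of $\tau$, we must have $\tau=T$. Then $\tilde\mu=\mu$ by (1.2). This completes the proof of Theorem 2.2. ∎

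**Continuous dependence.** By Section 4, the solutions corresponding to all $u\in\mathcal U_{\rm ad}$ form a bounded subset of $\mathbf E_T$, and their ranges lie in one closed separated set $\mathcal K$. Lemma 3.1(iii) gives
$$\|y_1-y_2\|_{\mathbf E_T}\le c\,\|u_1-u_2\|_{L^2(Q)}.$$
The bound for $\mu_1-\mu_2$ follows from (1.2) and (3.4). This proves Theorem 2.3. ∎

## 6. The control problem

From now on we assume (A1)–(A4) and, as in [4],
$$b_1,b_2\ge0,\qquad b_3>0,\qquad\varphi_Q\in L^2(Q),\qquad\varphi_\Omega\in V.$$

**Theorem 6.1.** *There exists an optimal control.*

*Proof.* Take a minimizing sequence $u_i\in\mathcal U_{\rm ad}$ with states $y_i$. Along a subsequence, $u_i\to u^*\in\mathcal U_{\rm ad}$ weakly in $L^2(Q)$, and $y_i\to y^*$ weakly in $H^1(0,T;\mathbf H)\cap L^2(0,T;\mathbf W)$. By the Aubin–Lions lemma [15], this space is compactly embedded in $L^2(0,T;\mathbf V)$. So $y^*$ takes its values in the set $\mathcal K$ of Section 5, and (3.2) gives $N(y_i)\to N(y^*)$ in $L^1(0,T;\mathbf H)$. Thus $y^*$ is the state corresponding to $u^*$.

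The functional $\mathcal J$ is convex and continuous on $H^1(0,T;H)\times L^2(Q)$, hence weakly lower semicontinuous. Therefore $u^*$ is optimal. ∎

## 7. Necessary conditions for optimality

Let $u^*\in\mathcal U_{\rm ad}$ have the state $y^*=(\varphi^*,a^*,n^*,\sigma^*)$. The adjoint problem introduced in [4] is
$$\begin{aligned}
&-\partial_tp_1+Ap_2+F''(\varphi^*)p_2-S'(\varphi^*)p_1-(\chi_\varphi+c_\varphi)p_4=b_1(\varphi^*-\varphi_Q),\qquad p_2=Ap_1,\\
&-\partial_tp_3+Ap_3-\chi_a\nabla\sigma^*\cdot\nabla p_3+(2a^*-1)p_3+(\sigma^*-\chi_a)p_5=0,\\
&-\partial_tp_4+Ap_4-\chi_\varphi p_2-c_np_4=0,\\
&-\partial_tp_5+Ap_5+\chi_a\operatorname{div}(a^*\nabla p_3)+(1+a^*)p_5-c_\sigma p_4=0,\\
&p_1(T)=b_2(\varphi^*(T)-\varphi_\Omega),\qquad p_3(T)=p_4(T)=p_5(T)=0.
\end{aligned}\tag{7.1}$$
The equations hold in $V^*$, with $\langle\operatorname{div}(a^*\nabla p_3),v\rangle:=-\int_\Omega a^*\nabla p_3\cdot\nabla v$.

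**Theorem 7.1.** *Problem (7.1) has a unique solution*
$$(p_1,\dots,p_5)\in E^{1,2}_T\times L^2(0,T;V)\times E^{1,1}_T\times E^{2,1}_T\times E^{0,1}_T.$$
*If $u^*$ is optimal, then*
$$\int_Q(p_3+b_3u^*)(u-u^*)\ge0\qquad\text{for all }u\in\mathcal U_{\rm ad}.\tag{7.2}$$
*Equivalently, $u^*$ is the $L^2(Q)$-projection of $-p_3/b_3$ onto $\mathcal U_{\rm ad}$.*

*Proof.* **The adjoint problem.** We eliminate $p_2$ and reverse time. For $q:=(p_1,p_3,p_4,p_5)$ we obtain a linear equation
$$\partial_tq+\mathbf Aq=B(t)q+f,$$
with $f\in L^2(Q)^4$ and initial value in $V\times V\times H\times H$. By (2.2) and (3.3), multiplication by $F''(\varphi^*)$ is bounded on $V$, hence on $V^*$, uniformly in time. Inspecting the other terms, we see that
$$B(t):V\times V\times H\times H\to V^*\times H\times V^*\times V^*$$
has norm at most
$$\kappa(t):=c\,\big(1+\|\nabla\sigma^*(T-t)\|_\infty+\|a^*(T-t)\|_\infty\big),\qquad\kappa\in L^2(0,T).$$

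Put $X_t:=E^{1,2}_t\times E^{1,1}_t\times E^{0,1}_t\times E^{0,1}_t$. Let $\Psi(q)$ solve the initial value problem for $\partial_t+\mathbf A$ with right-hand side $Bq+f$. By (2.5),
$$\|\Psi(q)-\Psi(\tilde q)\|_{X_t}^2\le c\int_0^t\kappa(s)^2\|q-\tilde q\|_{X_s}^2\,ds.$$
Thus the square of the Lipschitz constant of $\Psi^i$ on $X_T$ is at most $(c\int_0^T\kappa^2)^i/i!$, and $\Psi$ has a unique fixed point. Since $p_2=Ap_1\in L^2(0,T;V)$, one more application of (2.5) gives $p_4\in E^{2,1}_T$.

**The variational inequality.** Fix $u\in\mathcal U_{\rm ad}$. For $\theta\in(0,1]$, let $y^*+(\psi,\alpha,\nu,\omega)$ be the state corresponding to $u_\theta:=u^*+\theta(u-u^*)$. The increments vanish at $t=0$ and satisfy
$$\begin{aligned}
&\partial_t\psi+A\big(A\psi+F''(\varphi^*)\psi+\rho_1\big)-\chi_\varphi A\nu=S'(\varphi^*)\psi+\rho_2,\\
&\partial_t\alpha+A\alpha+\chi_a\operatorname{div}(\alpha\nabla\sigma^*+a^*\nabla\omega+\alpha\nabla\omega)=(1-2a^*)\alpha-\alpha^2+\theta(u-u^*),\\
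&\partial_t\nu+A\nu=(\chi_\varphi+c_\varphi)\psi+c_n\nu+c_\sigma\omega,\\
&\partial_t\omega+A\omega=-(1+a^*)\omega+(\chi_a-\sigma^*)\alpha-\alpha\omega.
\end{aligned}$$
Here $\rho_1$ and $\rho_2$ are the Taylor remainders of $F'$ and $S$. By (2.1) and (A3), $|\rho_1|+|\rho_2|\le c\,\psi^2$.

We test these equations by $p_1,p_3,p_4,p_5$, respectively, add them, and integrate by parts in time. By (7.1),
$$\begin{aligned}
&b_1\int_Q(\varphi^*-\varphi_Q)\psi+b_2\int_\Omega(\varphi^*(T)-\varphi_\Omega)\psi(T)\\
&\quad=\theta\int_Qp_3(u-u^*)+\int_Q\big(\rho_2p_1-\rho_1p_2+\chi_a\alpha\nabla\omega\cdot\nabla p_3-\alpha^2p_3-\alpha\omega p_5\big).
\end{aligned}$$
By Theorem 2.3, the functions $\psi,\alpha,\omega,\nabla\omega$ are $O(\theta)$ in $L^4(Q)$, and $\|\psi(T)\|=O(\theta)$. So the last integral is $O(\theta^2)$. Expanding the squares in $\mathcal J$ and using the optimality of $u^*$, we find
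$$0\le\mathcal J(\varphi^*+\psi,u_\theta)-\mathcal J(\varphi^*,u^*)=\theta\int_Q(p_3+b_3u^*)(u-u^*)+O(\theta^2).$$
Dividing by $\theta$ and letting $\theta\to0$ gives (7.2). ∎

## References

[1] A. Agosti, A. Giotta Lucifero, S. Luzzi, An image-informed Cahn–Hilliard Keller–Segel multiphase field model for tumor growth with angiogenesis, *Appl. Math. Comput.* **445** (2023), 127834.

[2] A. Agosti, A. Signori, Analysis of a multi-species Cahn–Hilliard–Keller–Segel tumor growth model with chemotaxis and angiogenesis, arXiv:2311.13470.

[3] P. Colli, G. Gilardi, E. Rocca, J. Sprekels, Well-posedness and optimal control for a Cahn–Hilliard–Oono system with control in the mass term, *Discrete Contin. Dyn. Syst. Ser. S* **15** (2022), 2135–2172.

[4] P. Colli, G. Gilardi, A. Signori, J. Sprekels, Solvability and optimal control of a multi-species Cahn–Hilliard–Keller–Segel tumor growth model, *ESAIM Control Optim. Calc. Var.* **31** (2025), Article 85; arXiv:2407.18162.

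[5] C. G. Gal, A. Giorgini, M. Grasselli, The separation property for 2D Cahn–Hilliard equations: local, nonlocal and fractional energy cases, *Discrete Contin. Dyn. Syst.* **43** (2023), 2270–2304.

[6] J. He, H. Wu, Global well-posedness of a Navier–Stokes–Cahn–Hilliard system with chemotaxis and singular potential in 2D, *J. Differential Equations* **297** (2021), 47–80; arXiv:2104.01010.

[7] R. Lasarzik, E. Rocca, G. Schimperna, Weak solutions and weak-strong uniqueness for a Cahn–Hilliard type model with chemotaxis, arXiv:2604.18211.

[8] D. Li, A regularization-free approach to the Cahn–Hilliard equation with logarithmic potentials, arXiv:2110.15095.

[9] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I, Springer, 1972.

[10] A. Miranville, S. Zelik, Robust exponential attractors for Cahn–Hilliard type equations with singular potentials, *Math. Methods Appl. Sci.* **27** (2004), 545–582.

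[11] T. Nagai, T. Senba, K. Yoshida, Application of the Trudinger–Moser inequality to a parabolic system of chemotaxis, *Funkcial. Ekvac.* **40** (1997), 411–433.

[12] K. Osaki, T. Tsujikawa, A. Yagi, M. Mimura, Exponential attractor for a chemotaxis-growth system of equations, *Nonlinear Anal.* **51** (2002), 119–144.

[13] J. Prüss, G. Simonett, *Moving Interfaces and Quasilinear Parabolic Evolution Equations*, Birkhäuser, 2016.

[14] E. Rocca, G. Schimperna, A. Signori, On a Cahn–Hilliard–Keller–Segel model with generalized logistic source describing tumor growth, *J. Differential Equations* **343** (2023), 530–578.

[15] J. Simon, Compact sets in the space $L^p(0,T;B)$, *Ann. Mat. Pura Appl.* (4) **146** (1987), 65–96.
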